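\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\title{The maximum number of cycles in a graph with given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem considered is how many cycles a graph with $n$ vertices and average degree $d$ can have. It is shown that for all $2\le d\le n-1$ the maximum is
$(d/e)^n(1+\max\{d-n/2,0\})^{-1/2}e^{O(n/d)}$,
and that the same formula holds for Hamilton cycles. The error term cannot be replaced by $e^{o(n/d)}$. For dense graphs it is a constant factor, whereas earlier bounds were apart by a power of $n$. The main tool is a determinantal inequality for Hamilton cycles in weighted graphs. As an application, it is proved that for large even $n$, the graph $K_{n/2,n/2}$ has more cycles than any other graph with $n$ vertices and at most $n^2/4$ edges. The corresponding statement for odd $n$ is false.
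\end{abstract}

\section{Introduction}

Bounds on the number of cycles in terms of the numbers of vertices and edges go back to Ahrens \cite{Ahrens}. Write $C(G)$ for the number of cycles in a simple graph $G$, and $H(G)$ for the number of Hamilton cycles. For $3\le n\le m\le\binom n2$, let $C(n,m)$ and $H(n,m)$ be their maxima over graphs with $n$ vertices and $m$ edges, and put
$$d=\frac{2m}{n},\qquad t=\max\Big\{d-\frac n2,\,0\Big\}.$$

Arman and Tsaturian \cite{AT} studied $C(n,m)$, as well as the maximum number $C(m)$ of cycles in a graph with $m$ edges. For large $d$ their upper bound on $C(n,m)$ is about $(d/2)^n$. Random graphs have about $(d/e)^n$ cycles \cite{GK}, and they conjectured that this is the correct exponential order for dense graphs. Dvo\v r\'ak, Morrison, Noel, Norin and Postle \cite{DMNNP} proved this conjecture, together with Kir\'aly's conjecture \cite{Kiraly} that $C(m)=O(1.4^m)$. They showed that
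\begin{equation}\label{eq:old}
C(n,m)\le \Big(\frac de\Big)^n e^{O(n\ln d/d)}.
\end{equation}
The function $H(n,m)$ was studied by Teunter and van der Poort \cite{TP}. Yuster \cite{Yuster}, using an argument of Alon \cite{Alon}, determined it up to a polynomial factor when the edge density is fixed.

The logarithm in (\ref{eq:old}) is the one in Br\'egman's bound \cite{Bregman} on the permanent, which for a $d$-regular graph equals $(d!)^{n/d}\approx(d/e)^n(2\pi d)^{n/(2d)}$. That bound is attained by disjoint copies of $K_{d,d}$. The extra factor is also present for Hamilton cycles in digraphs, since a blow-up of a directed cycle has $(d!)^{n/d}/d$ of them. In this paper it is shown that for cycles in undirected graphs the extra factor disappears.

Theorems \ref{thm:upper} and \ref{thm:lower} imply that for all $n$ and $m$, \emph{both $C(n,m)$ and $H(n,m)$ are equal to}
\begin{equation}\label{eq:main}
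\Big(\frac de\Big)^n\frac{e^{O(n/d)}}{\sqrt{1+t}},
\end{equation}
where the implied constant is absolute. Thus $C(n,m)^{1/n}=d/e+O(1)$, and for $m=\Omega(n^2)$ both functions are determined up to a constant factor. In particular, for a fixed density $p$, the ratio of $H(n,m)$ to the expected number of Hamilton cycles in $G(n,p)$ has order $\sqrt n$ if $p\le1/2$ and order $1$ if $p>1/2$. An example in Section \ref{sec:examples} shows that $O(n/d)$ in (\ref{eq:main}) cannot be replaced by $o(n/d)$.

For an arbitrary degree sequence it is shown (Theorem \ref{thm:degrees}) that
$$C(G)\le\prod_{v\in V(G)}\frac{\deg(v)+K}{e}$$
with an absolute constant $K$. The corresponding bound in \cite{DMNNP} has $\frac12\ln\deg(v)+O(1)$ in place of $K$.

Arman, Gunderson and Tsaturian \cite{AGT} proved that for large $n$ the balanced complete bipartite graph has the most cycles among triangle-free graphs. Morrison, Roberts and Scott \cite{MRS} extended this to other forbidden subgraphs. In Section \ref{sec:exact} it is shown (Theorem \ref{thm:exact}) that for large even $n$ no subgraph needs to be forbidden: it is enough to assume that there are at most $n^2/4$ edges.

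All the upper bounds rest on Theorem \ref{thm:weighted}, proved in Section \ref{sec:weighted}. The closest earlier results are the determinantal approximation of McCullagh \cite{McC} for permanents of dense doubly stochastic matrices with a spectral gap, and the bounds of Han and Niles-Weed \cite{HNW} for positive semidefinite matrices. A determinant combined with an integral over phases also appears in the formula for local times in \cite{BHK}. For tournaments, the analogous polynomial gap was recently closed by Divoux and Wang \cite{DW}. Theorem \ref{thm:weighted} assumes neither density nor a spectral gap.

The norms $\|\cdot\|$ and $\|\cdot\|_1$ of a vector are the $\ell_2$ and $\ell_1$ norms. The norms $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$ of a matrix are the Frobenius norm and the sum of singular values. For $x,y\in\C^n$, put $x\cdot y=\sum_vx_vy_v$ and $\dev(x)=\sum_v(|x_v|-1)^2$, so that
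\begin{equation}\label{eq:dev}
\sum_v(|x_v|-1)=\tfrac12\big(\|x\|^2-n-\dev(x)\big).
\end{equation}
The coefficient of $x_1\cdots x_n$ in a power series $f$ is denoted by $[x]f$.

\section{Hamilton cycles in weighted graphs}\label{sec:weighted}

Let $W$ be a symmetric non-negative $n\times n$ matrix with zero diagonal, where $n\ge3$. Let $\ham(W)$ be the sum of $\prod_{uv\in C}W_{uv}$ over all Hamilton cycles $C$ of $K_n$. Put
$$h_v=1-\sum_uW_{uv},\qquad M=\sum_vh_v,$$
and call $W$ \emph{admissible} if $W_{uv}\le h_v$ for all $u,v$. In that case $0<h_v\le1$, all eigenvalues of $W$ lie in $(-1,1)$, and
\begin{equation}\label{eq:basic}
M\ge1,\qquad \|h\|^2\le M,\qquad \|W\|_F^2\le M.
\end{equation}
Define
$$\odd(W)=\frac12\ln\frac{\det(I+W)}{\det(I-W)}=\sum_{j\text{ odd}}\frac{\tr W^j}{j}\ \ge0 .$$

\begin{theorem}\label{thm:weighted}
There is an absolute constant $K_0$ such that every admissible matrix $W$ satisfies
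$$\ham(W)\le\exp\big(-n+K_0M-\odd(W)\big).$$
\end{theorem}

A directed Hamilton path is a rooted spanning tree in which no vertex has two children. In the proof, counting trees contributes $\det(I-W)$, and the restriction on children contributes $e^{-n}\det(I-W^2)^{-1/2}$. Define
$$g(x)=\det\big(\diag(h+Wx)-W\diag(x)\big),\qquad x\in\C^n.$$
Three lemmas are needed. The first shows that $g$ retains the factor $\det(I-W)$ at complex points.

\begin{lemma}\label{lem:det}
For every $\gamma\in(0,1)$ there is a constant $c_\gamma$ with the following property. If $W$ is admissible, $x,y\in\C^n$, and $|y_v|=16$ for all $v$, then
$$|g(x)|\le\det(I-W)\exp\Big(\tfrac12(\|Wx\|^2-n)+\gamma\|x-y\|^2+c_\gamma M\Big).$$
\end{lemma}

\begin{proof}
Put $z=h+Wx$, $T=\max\{32,3/\gamma\}$ and $\mathcal E=M+\dev(z)+\|x-y\|^2$. In this proof implied constants may depend on $\gamma$.

\emph{Step 1: bounding the variables.} Regard $\det(\diag(z)-W\diag(x))$ as a function of $2n$ independent variables. It is affine in each of them, and an affine function $\phi$ satisfies
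$$|\phi(s)|\le\max\{1,|s|/\rho\}\max_{|s'|=\rho}|\phi(s')|.$$
Apply this, one variable at a time, with $\rho=1/e$ when $|z_u|<1/e$, with $\rho=1$ when $|x_v|<1$, and with $\rho=T$ when $|x_v|>T$. The resulting vectors $z',x'$ satisfy
$$|z'_u|=\max\{|z_u|,1/e\}\le e^{|z_u|-1},\qquad 1\le|x'_v|\le T.$$
If $x_v$ was moved, then $|x_v-y_v|\ge\max\{15,|x_v|/2\}$. Hence $|x_v|$ and $|x_v-x'_v|$ are both at most $4|x_v-y_v|\le|x_v-y_v|^2$. Put $Z=\diag(z')$, $X=\diag(x')$, $N=Z-WX$ and $A=Z^{-1}N$. By (\ref{eq:dev}),
\begin{equation}\label{eq:step1}
|g(x)|\le|\det A|\exp\Big(\tfrac12\big(\|z\|^2-n-\dev(z)\big)+\tfrac\gamma3\|x-y\|^2\Big).
\end{equation}
If $z_u$ was moved, then $|z_u-z'_u|\le2/e\le2(|z_u|-1)^2$. Since $W$ is a contraction in both $\ell_1$ and $\ell_2$, the vector
$$\kappa=z'-h-Wx'=(z'-z)+W(x-x')$$
satisfies $\|\kappa\|_1+\|\kappa\|^2=O(\mathcal E)$.

\emph{Step 2: test vectors.} Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $W$ that are at least $1/2$. By (\ref{eq:basic}), $k\le4M$. Put $\Lambda=\diag(\lambda_j)$ and $S=I_k-\Lambda$. The other eigenvalues have sum at most $0$ and satisfy $\ln(1-\lambda)\ge-\lambda-\lambda^2$, so
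\begin{equation}\label{eq:S}
\det S\le e^M\det(I-W).
\end{equation}
Let the columns of $F$ be orthonormal real eigenvectors for $\lambda_1,\dots,\lambda_k$. Put $\Phi=FS^{-1/2}$, and let $\phi_u$ be row $u$ of $\Phi$. Then $\Phi^T(I-W)\Phi=I_k$. For real $f$,
$$f^T(I-W)f=\tfrac12\sum_{u,v}W_{uv}(f_u-f_v)^2+\sum_uh_uf_u^2,$$
and therefore
\begin{equation}\label{eq:energy}
\tfrac12\sum_{u,v}W_{uv}\|\phi_u-\phi_v\|^2+\sum_uh_u\|\phi_u\|^2=k.
\end{equation}
Moreover, $\|\phi_u\|\le2$ for every $u$. Indeed, for a unit vector $c\in\mathbb R^k$ and $f=\Phi\Lambda^{-1}c$,
$$(\phi_uc)^2=(Wf)_u^2\le\sum_vW_{uv}f_v^2\le\sum_vh_vf_v^2\le f^T(I-W)f\le4.$$

Row $u$ of $N\Phi$ is $\sum_vW_{uv}x'_v(\phi_u-\phi_v)+(h_u+\kappa_u)\phi_u$. The Cauchy--Schwarz inequality and (\ref{eq:energy}) give
$$\|N\Phi\|_F^2\le4T^2k+8\|\kappa\|^2=O(\mathcal E).$$
The matrix $XN$ is symmetric, and
$$\Phi^TXN\Phi=\tfrac12\sum_{u,v}W_{uv}x'_ux'_v(\phi_u-\phi_v)^T(\phi_u-\phi_v)+\sum_ux'_u(h_u+\kappa_u)\phi_u^T\phi_u$$
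has trace norm at most $T^2k+4T\|\kappa\|_1$. Put $\Psi=\Phi^TXZ$. Since $A\Phi=Z^{-1}N\Phi$ and $\Psi A=(XN\Phi)^T$, there is a constant $c$, depending only on $\gamma$, such that
\begin{equation}\label{eq:blocks}
\|\Psi A\Phi\|_{\tr}+\|\Psi A\|_F^2+\|A\Phi\|_F^2\le c\,\mathcal E.
\end{equation}
Also $A=I-Z^{-1}WX$ and $W$ has zero diagonal, so $\|A\|_F^2\le n+e^2T^2M$.

\emph{Step 3: Hadamard's inequality.} Choose $\varepsilon>0$ with $c\varepsilon^2=\gamma/3$. Extend $\varepsilon\Psi$ to a square matrix $Q_1$ by adding orthonormal rows orthogonal to those of $\Psi$. In the same way, extend $\varepsilon\Phi$ to a square matrix $Q_2$ by adding columns. As $|x'_uz'_u|\ge1/e$, the matrix $\Psi\Psi^*-e^{-2}S^{-1}$ is positive semidefinite. Hence
$$|\det Q_1\det Q_2|\ge(\varepsilon^2/e)^k/\det S.$$
Split $B=Q_1AQ_2$ into blocks, with $B_{11}=\varepsilon^2\Psi A\Phi$. After unitary transformations of the first $k$ rows and columns, $B_{11}$ is diagonal with entries $s_j\ge0$. Apply Hadamard's inequality to the rows, using $\sqrt{s_j^2+\rho^2}\le e^{s_j+\rho^2/2}$ for the first $k$ rows and $\rho\le e^{(\rho^2-1)/2}$ for the others. This gives
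$$\ln|\det B|\le\|B_{11}\|_{\tr}+\tfrac12\big(\|B_{12}\|_F^2+\|B_{21}\|_F^2+\|B_{22}\|_F^2-n+k\big).$$
By (\ref{eq:blocks}) and $\|B_{22}\|_F\le\|A\|_F$, the right side is at most $\frac\gamma3\mathcal E+O(M)$. Together with (\ref{eq:S}), this shows that
$$|\det A|\le\det(I-W)\exp\big(\tfrac\gamma3\mathcal E+O(M)\big).$$
Finally, $|h\cdot Wx|\le16M+\sqrt M\|x-y\|$, so
$$\tfrac12\|z\|^2\le\tfrac12\|Wx\|^2+\tfrac\gamma3\|x-y\|^2+O(M).$$
Substituting the last two bounds into (\ref{eq:step1}) proves the lemma.
\end{proof}

\begin{lemma}\label{lem:coeff}
For every $a\in\C^n$ there is a random vector $y$ with independent coordinates such that $|y_v|=16$ and $|\E y_v-\bar a_v|\le9\big||a_v|-1\big|$ for all $v$, and such that for every polynomial $f$,
$$\big|[x]f(x)e^{a\cdot x}\big|\le\exp\Big(\sum_v(|a_v|-1)\Big)\,\E|f(y)|.$$
\end{lemma}

\begin{proof}
For $n=1$ the coefficient is $af(0)+f'(0)$. If $|a|\ge1/8$, let $y$ have density $1+2\operatorname{Re}\frac1{ay}\ge0$ with respect to the uniform distribution on the circle $|y|=16$. Then $af(0)+f'(0)=\E[af(y)]$ and $\E y=1/a$. If $|a|<1/8$, let $y$ be uniform on this circle. Then $af(0)+f'(0)=\E[(a+1/y)f(y)]$ and $\E y=0$.

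In both cases the bound on $\E y$ holds, and the coefficient equals $\E[w(y)f(y)]$ for a function $w$ with $|w|\le\max\{|a|,1/e\}\le e^{|a|-1}$. For general $n$, apply this identity in each variable.
\end{proof}

The last lemma is proved by changing variables along the gradient of a convex function, a device familiar from transport proofs of integral inequalities such as \cite{Barthe}.

\begin{lemma}\label{lem:volume}
Let $U$ be a real $n\times r$ matrix with orthonormal columns, and let $\Sigma$ be a diagonal $r\times r$ matrix with positive diagonal. Then
$$\int_{\C^r}\exp\Big(-\tfrac12\zeta^*\Sigma\zeta-\tfrac14\dev(U\zeta)\Big)\,d\zeta\le\frac{(4\pi e^{2\pi})^r}{\sqrt{\det\Sigma}}.$$
\end{lemma}

\begin{proof}
Deleting zero rows of $U$ only increases the integral, so assume that there are none. Let $w_v>0$ be the squared norm of row $v$, so that $\sum_vw_v=r$. For $s\ge0$ put
$$q_v(s)=e^{-(s-1)^2/(4w_v)},\qquad p_v(s)=\int_{-\infty}^se^{-(\tau-1)^2/(4w_v)}d\tau,\qquad\psi_v(s)=\int_0^sp_v(\tau)\,d\tau.$$
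Identify $\C^r$ with $\mathbb R^{2r}$ and write $\ell=U\zeta$. The function $f(\zeta)=\sum_v\psi_v(|\ell_v|)$ is convex. It is smooth on the open set of full measure where all $\ell_v\ne0$. On this set $\|\nabla f\|^2\le\sum_vp_v(|\ell_v|)^2\le4\pi r$, and the Hessian of $f$ is at least the quadratic form
$$R(\xi)=\sum_vq_v\Big(\operatorname{Re}\frac{\bar\ell_v(U\xi)_v}{|\ell_v|}\Big)^2,\qquad\text{where }q_v=q_v(|\ell_v|).$$
Put $R'(\xi)=R(i\xi)$, so that $(R+R')(\xi)=\sum_vq_v|(U\xi)_v|^2$. Jensen's inequality, applied to each eigenvalue of $U^T\diag(q)U$, gives
$$\det(U^T\diag(q)U)\ge\prod_vq_v^{w_v}=e^{-\dev(\ell)/4}.$$

Let $S$ be the operator $\Sigma^{1/2}$ on $\mathbb R^{2r}$, whose determinant is $\det\Sigma$. It commutes with multiplication by $i$, so $\det(S+R)=\det(S+R')$. Also
$$\frac{\det(S+R)}{\det S}\ge\frac{\det(S+R'+R)}{\det(S+R')},$$
because $S^{-1}-(S+R')^{-1}$ is positive semidefinite. Therefore
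$$\det(S+R)^2\ge\det S\,\det(R+R')\ge\det\Sigma\cdot e^{-\dev(\ell)/2}.$$
The map $G(\zeta)=S\zeta+\nabla f(\zeta)$ is the gradient of a strictly convex function, so it is injective. Its Jacobian is at least $\sqrt{\det\Sigma}\,e^{-\dev(\ell)/4}$, and $\|G(\zeta)\|^2\le2\zeta^*\Sigma\zeta+8\pi r$. By the change of variables $\xi=G(\zeta)$, the integral is at most
$$\frac{e^{2\pi r}}{\sqrt{\det\Sigma}}\int_{\C^r}e^{-\|\xi\|^2/4}d\xi=\frac{(4\pi e^{2\pi})^r}{\sqrt{\det\Sigma}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
By the matrix-tree theorem (see \cite{Chaiken}), $g(x)$ is the sum, over all spanning rooted forests with edges directed towards the roots, of
$$\prod_{u\text{ a root}}h_u\prod_{u\to v}W_{uv}x_v.$$
Orient a Hamilton cycle of weight $w>0$ and delete one arc $u\to v$. The resulting path contributes $wh_uh_v/W_{uv}\ge wh_u$ to $[x]g(x)e^{h\cdot x}$. All contributions are non-negative and $\sum_uh_u\ge1$, so
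\begin{equation}\label{eq:forest}
\ham(W)\le[x]g(x)e^{h\cdot x}.
\end{equation}

Fix $\gamma=1/2048$. Let the columns of $U$ be orthonormal real eigenvectors of $W$ for the $r$ eigenvalues with $\lambda^2\ge2\gamma$, and put $\Pi=UU^T$. By (\ref{eq:basic}), $r=O(M)$. Let $\zeta$ be a standard complex Gaussian vector, with density $\pi^{-r}e^{-\|\zeta\|^2}$, and put $\ell=U\zeta$. Every polynomial $\phi$ satisfies the reproducing formula $\E[\phi(\zeta)e^{\bar\zeta\cdot w}]=\phi(w)$, as can be checked on monomials. Taking $w=U^Tx$ gives
\begin{equation}\label{eq:shift}
[x]g(x)e^{h\cdot x}=\E_\zeta\,[x]\,g\big(\ell+(I-\Pi)x\big)e^{(\bar\ell+h)\cdot x}.
\end{equation}

Fix $\ell$, and let $y$ be given by Lemma \ref{lem:coeff} for $a=\bar\ell+h$. Then $|\E y_v-\ell_v|\le9\big||\ell_v|-1\big|+10h_v$. Together with (\ref{eq:dev}), this gives
\begin{align}
\|\E y-\ell\|^2&\le162\dev(\ell)+200M,\label{eq:mean}\\
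\sum_v(|a_v|-1)&\le\tfrac12\big(\|\ell\|^2-n-\dev(\ell)\big)+M.\label{eq:a}
\end{align}
At the point $x=\ell+(I-\Pi)y$, one has $x-y=\Pi(\ell-y)$, and $Wx$ is the sum of the orthogonal vectors $W\ell$ and $W(I-\Pi)(y-\ell)$. Lemma \ref{lem:det} therefore gives
\begin{equation}\label{eq:gx}
|g(x)|\le\det(I-W)\exp\Big(\tfrac12(\|W\ell\|^2-n)+(y-\ell)^*\Gamma(y-\ell)+O(M)\Big),
\end{equation}
where $\Gamma=\gamma\Pi+\frac12W^2(I-\Pi)$. The eigenvalues of $\Gamma$ are $\min\{\gamma,\lambda^2/2\}$, so $\tr\Gamma\le M/2$. With $\xi=y-\E y$, inequality (\ref{eq:mean}) implies
$$(y-\ell)^*\Gamma(y-\ell)\le2\xi^*\Gamma\xi+\tfrac14\dev(\ell)+O(M).$$

The first term is handled by the standard Gaussian argument for quadratic forms (see \cite{HKZ}). By Hoeffding's lemma, $\E e^{\operatorname{Re}(b^*\xi)}\le e^{128\|b\|^2}$ for all $b\in\C^n$. If $\omega$ is an independent standard complex Gaussian vector in $\C^n$, then
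$$\E e^{2\xi^*\Gamma\xi}=\E e^{2\operatorname{Re}(\omega^*\sqrt{2\Gamma}\,\xi)}\le\E e^{1024\,\omega^*\Gamma\omega}=\det(I-1024\Gamma)^{-1}\le e^{1024M}.$$

Combining (\ref{eq:forest})--(\ref{eq:gx}) with Lemma \ref{lem:coeff} now gives
$$\ham(W)\le e^{-n+O(M)}\det(I-W)\int_{\C^r}\exp\Big(-\tfrac12\zeta^*\Sigma\zeta-\tfrac14\dev(U\zeta)\Big)d\zeta,$$
where $\Sigma=U^T(I-W^2)U$. Since $\det\Sigma\ge\det(I-W^2)$ and $r=O(M)$, Lemma \ref{lem:volume} yields
$$\ham(W)\le e^{-n+O(M)}\frac{\det(I-W)}{\sqrt{\det(I-W^2)}}=e^{-n+O(M)-\odd(W)}.\qedhere$$
\end{proof}

\section{Cycles in graphs with given degrees or given average degree}\label{sec:upper}

This section contains the two general upper bounds.

\begin{theorem}\label{thm:degrees}
There is an absolute constant $K$ such that every graph $G$ satisfies
$$C(G)\le\prod_{v\in V(G)}\frac{\deg(v)+K}{e}.$$
\end{theorem}

\begin{theorem}\label{thm:upper}
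For all $3\le n\le m\le\binom n2$,
$$C(n,m)\le(d/e)^n(1+t)^{-1/2}e^{O(n/d)}.$$
\end{theorem}

To apply Theorem \ref{thm:weighted}, the edges are weighted by how often they are used, as in the entropy bounds of Cuckler and Kahn \cite{CK}. Let $G$ be a Hamiltonian graph, and let $P_{uv}$ be half the probability that a uniformly random Hamilton cycle of $G$ contains $uv$. The matrix $P$ is symmetric and doubly stochastic. Either put $b_u=\deg(u)$ for all $u$, or put $b_u=d$ for all $u$. Define
$$\varphi(s)=s\ln s-s+1\ge0,\qquad D=\sum_u\frac1{b_u}\sum_{v:\,uv\in E(G)}\varphi(b_uP_{uv}).$$

\begin{lemma}\label{lem:entropy}
There is an admissible matrix $W$ such that $P/4\le W\le P$ entrywise, $M=O(D+\sum_u1/b_u)$, and
$$\ln H(G)\le\sum_u\Big(\ln\frac{b_u}e+\frac{K_1}{b_u}\Big)-\frac D2-\odd(W),$$
where $K_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Jensen's inequality, applied to the weight of a random Hamilton cycle, gives
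$$\ln\ham(P)\ge\ln H(G)+\sum_{u,v}P_{uv}\ln P_{uv}=\ln H(G)+D-\sum_u\ln b_u.$$
The equality uses $\sum_u\deg(u)/b_u=n$.

Put $\mu_u=\max_vP_{uv}\le1/2$, $\mu=\sum_u\mu_u$, and $W_{uv}=(1-\mu_u)(1-\mu_v)P_{uv}$. Then $h_v\ge\mu_v\ge W_{uv}$, so $W$ is admissible. Also $M\le2\mu$ and $\ham(P)\le e^{4\mu}\ham(W)$. By Theorem \ref{thm:weighted},
$$\ln H(G)\le\sum_u\ln\frac{b_u}{e}-D+(2K_0+4)\mu-\odd(W).$$
For all $B,s\ge0$, $Bs\le\varphi(s)+e^B$. Taking $s=b_u\mu_u$ and summing over $u$ gives $B\mu\le D+e^B\sum_u1/b_u$. The choice $B=4K_0+8$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:spectrum}
Suppose that $b_u=d\ge n/3$ for all $u$. Let $W'$ be obtained from $W$ by replacing $W_{uv}$ with $0$ whenever $dP_{uv}>8$. Then $\odd(W')\le\odd(W)$, and the largest eigenvalue of $W'$ is at least $1-(M+D)/n$. The squares of the other eigenvalues have sum at most
$$\frac nd-1+O\Big(\frac{1+D}n\Big).$$
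\end{lemma}

\begin{proof}
The first claim holds because $0\le W'\le W$ entrywise. Since $\varphi(s)\ge s$ for $s>8$, the deleted entries have sum at most $D$. The all-ones vector then gives the second claim.

For $0\le s\le8$, $(s-1)^2\le16\varphi(s)$. Hence $(dW'_{uv})^2\le2s-1+16\varphi(s)$ with $s=dP_{uv}$, and this also holds when $s>8$. Summing over the $dn$ ordered pairs of adjacent vertices gives $\|W'\|_F^2\le(n+16D)/d$. The last claim follows, since $M=O(1+D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
For $b\ge1$, convexity gives $be^{K_1/b}\le b+e^{K_1}$. By Lemma \ref{lem:entropy} with $b_u=\deg(u)$, every graph has at most $\prod_v(\deg(v)+e^{K_1})/e$ Hamilton cycles. Summing this bound over all induced subgraphs of $G$ proves the theorem with $K=e^{K_1}+e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The bound is first proved for $H(n,m)$. By Lemma \ref{lem:entropy} with $b_u=d$, it is enough to show that
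\begin{equation}\label{eq:need}
D/2+\odd(W)\ge\tfrac12\ln(1+t)-O(1).
\end{equation}
Both terms on the left are non-negative, so assume that $t$ exceeds a large constant and that $D\le\ln(1+t)$. Put $\lambda=1-(M+D)/n>0$ and $\rho=1-t/(2n)$. Since $n/d-1\le1-2t/n$, the sum of squares in Lemma \ref{lem:spectrum} is at most $\rho^2$. Thus $\tr (W')^j\ge\lambda^j-\rho^j$ for all odd $j\ge3$, and
$$\odd(W)\ge\artanh\lambda-\artanh\rho-1\ge\frac12\ln\frac{t}{2(M+D)}-2.$$
As $M=O(1+D)$ and $D\ge\ln(1+D)$, inequality (\ref{eq:need}) follows.

Now let $0\le j\le n-3$ and $m_j=\min\{m,\binom{n-j}2\}$. A graph with $n$ vertices and $m$ edges has at most $\binom njH(n-j,m_j)$ cycles of length $n-j$. Let $d_j$ and $t_j$ be the parameters of the pair $(n-j,m_j)$. Whichever value $m_j$ takes,
$$d_j^{\,n-j}\le e^jd^{\,n-j},\qquad\frac{n-j}{d_j}\le\frac{3n}{2d},\qquad1+t_j\ge\frac{1+t}{1+j}.$$
So the number of cycles of length $n-j$ is at most
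\begin{equation}\label{eq:length}
\Big(\frac de\Big)^n\frac{e^{O(n/d)}}{\sqrt{1+t}}\cdot\frac{(2e^2n/d)^j}{j!}.
\end{equation}
Summing over $j$ proves the theorem.
\end{proof}

\section{Examples of graphs with many Hamilton cycles}\label{sec:examples}

The lower bound in (\ref{eq:main}) is a first moment calculation in a random graph that is close to bipartite.

\begin{theorem}\label{thm:lower}
For all $3\le n\le m\le\binom n2$,
$$H(n,m)\ge(d/e)^n(1+t)^{-1/2}e^{-O(n/d)}.$$
\end{theorem}

\begin{proof}
For $d<12$ this follows from $H(n,m)\ge1$, so let $d\ge12$. Put
$$p=(d-6)/n,\qquad\tau=\min\{n,1+4t\},\qquad\rho=1-\tau/n.$$
Then $p(1+\rho)\le1$ and $\rho^n\le1/e$. For a uniformly random $s\in\{-1,1\}^{\mathbb Z_n}$, let $\sigma=\sum_is_i$ and $w=\prod_i(1-\rho s_is_{i+1})\ge0$. Expanding the product gives
$$\E w=1+(-\rho)^n,\qquad\E[w\sigma^2]=\frac{\tau(1-(-\rho)^n)}{1+\rho}.$$
Hence the event $|\sigma|\le2\sqrt\tau$ contributes at least $1/4$ to $\E w$. So for some $\sigma_0$, the event $\sigma=\sigma_0$ contributes at least $1/(20\sqrt\tau)$. This event has probability at most $1/\sqrt n$, and therefore $\E[w\mid\sigma=\sigma_0]\ge\frac1{20}\sqrt{n/\tau}$.

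Fix signs $s_v$ with sum $\sigma_0$, and join each pair $uv$ independently with probability $p(1-\rho s_us_v)$. The expected number of Hamilton cycles is
$$\frac{(n-1)!}2\,p^n\,\E[w\mid\sigma=\sigma_0]=\Omega\Big(\Big(\frac{d-6}e\Big)^n\frac1{\sqrt{1+t}}\Big).$$
The expected number of edges is at most $pn^2/2=m-3n$. Conditioned on containing a given Hamilton cycle, the number of edges has mean at most $m-2n$ and variance at most $n^2/8$, so it is at most $m$ with probability at least $1/2$. Thus graphs with at most $m$ edges account for at least half of the expectation. Adding edges to the best of them proves the theorem.
\end{proof}

The following graphs show that the error term in (\ref{eq:main}) is needed. Let $k$ be even and $L\ge2$. Take $L$ disjoint copies of $K_{k,k}$, with parts $A_i,B_i$ for $i\in\mathbb Z_L$. For each $i$, add a vertex adjacent to half of $B_i$ and half of $A_{i+1}$. Then $n=(2k+1)L$, $k<d<k+1/2$, and $t=0$. There are $(k-1)!^2$ Hamilton paths between two given vertices in opposite parts of $K_{k,k}$. So by Stirling's formula, as $k\to\infty$,
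$$H(G)\ge\Big(\frac{k!}2\Big)^{2L}\ge\Big(\frac de\Big)^n\Big(\frac\pi2-o(1)\Big)^{n/(2d)}.$$

\section{Maximum number of cycles in graphs with $n^2/4$ edges}\label{sec:exact}

Because the bounds of Section \ref{sec:upper} lose only a constant factor for dense graphs, they can be used to identify an extremal graph.

\begin{theorem}\label{thm:exact}
For all sufficiently large $k$, the graph $K_{k,k}$ has more cycles than any other graph with $2k$ vertices and at most $k^2$ edges.
\end{theorem}

Put $n=2k$, $Y_0=k!^2/(2k)$, and for an integer $j$ put
$$I_j=\sum_{s\ge0}\frac1{s!\,(s+|j|)!}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{2\cos\theta+ij\theta}\,d\theta.$$
Then $I_j\le I_1<I_0$ for $j\ne0$, and $C(K_{k,k})=(I_0+o(1))Y_0$. In the next two lemmas, $G$ has $2k$ vertices and exactly $k^2$ edges, $C(G)\ge C(K_{k,k})$, and $k$ is large.

\begin{lemma}\label{lem:stability}
The graph $G$ can be made bipartite by deleting $O(k)$ edges.
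\end{lemma}

\begin{proof}
Since $C(G)=\Omega((k/e)^n)$, the bound (\ref{eq:length}) shows that for some $j=O(1)$ there are $\Omega((k/e)^n)$ cycles of length $n-j$. So some induced subgraph $G'$ on $n-j$ vertices has $\Omega((k/e)^{n-j})$ Hamilton cycles. Its average degree is $d'=k+O(1)$. Apply Lemmas \ref{lem:entropy} and \ref{lem:spectrum} to $G'$, with $b_u=d'$. They show that $D$, $M$ and $\odd(W')$ are all $O(1)$.

Let $\lambda$ and $-\nu$ be the largest and smallest eigenvalues of $W'$. Then $1-\lambda=O(1/k)$, and the remaining eigenvalues have sum of squares at most $1-\nu^2+O(1/k)$. In particular, each of them is at least $-3/4$. Since $\tr W'=0$, $\odd(W')$ is the sum of $\artanh x-x$ over all eigenvalues $x$. It follows that $\artanh\lambda-\artanh\nu\le O(1)$, and so $1-\nu=O(1/k)$. Consequently
$$\tr(W')^3\le1-\nu^3+O(k^{-3/2})=O(1/k).$$
As $D=O(1)$, all but $O(k)$ edges of $G'$ satisfy $1/2\le d'P_{uv}\le8$, and these edges have $W'_{uv}\ge1/(8d')$. Hence $G'$, and therefore $G$, has $O(k^2)$ triangles.

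The proof ends with a standard averaging argument (see \cite{EFPS}). Let $T$ be the number of triangles in $G$. The number of edges not crossing the cut between $N(v)$ and its complement is
$$k^2-\sum_{u\in N(v)}\deg(u)+2e(G[N(v)]).$$
The average of this over $v$ is $k^2-\frac1n\sum_u\deg(u)^2+6T/n\le6T/n=O(k)$.
\end{proof}

Let $(A,B)$ be a maximum cut of $G$, with $a=|A|\ge b=|B|$. Let $E_+$ be the set of edges of $G$ inside $A$ or inside $B$, and let $E_-$ be the set of non-adjacent pairs between $A$ and $B$. Then
$$|E_+|=O(k),\qquad|E_+|-|E_-|=(a-b)^2/4.$$
For $F\subseteq E_+\cup E_-$, let $Y(F)$ be the number of cycles in the graph $G+E_-$ that cross the cut, contain $F$, and contain no edge of $E_+\setminus F$. If $F$ has $q_A$ edges inside $A$ and $q_B$ edges inside $B$, put $J(F)=a-b-q_A+q_B$. Call $F$ \emph{linear} if it is the edge set of a union of vertex-disjoint paths, and let $c(F)$ be the number of these paths. If $F$ is not linear, then $Y(F)\le1$, and $Y(F)=0$ when $F\subseteq E_+$.

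\begin{lemma}\label{lem:count}
Let $|F|=q$.
\begin{enumerate}
\item[(i)] If $F\subseteq E_+$, then $Y(F)\le K_2^{q+1}k^{-q}2^{-|J(F)|}Y_0$ for an absolute constant $K_2$.
\item[(ii)] If $F$ is linear, and $q$ and $a-b$ are bounded, then
$$Y(F)=2^{c(F)}k^{-q}\big(I_{J(F)}+o(1)\big)Y_0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $F$ is linear. Orient its paths, in one of $2^{c(F)}$ ways, and contract its edges from $E_+$. The parts now have sizes $a'=a-q_A$ and $b'=b-q_B$. The complete bipartite digraph on these parts has
\begin{equation}\label{eq:directed}
\frac{a'!\,b'!}{s\,(a'-s)!\,(b'-s)!}
\end{equation}
directed cycles of length $2s$.

For (i), $Y(F)$ is at most $2^q$ times the sum of (\ref{eq:directed}) over $s\ge1$. Since $a-b=O(\sqrt k)$, one has $a!\,b!=O(k!^2)$. Also
$$a'!\,b'!\le a!\,b!\,(e/b)^q,\qquad\frac1s\le\frac{2^{a-s}}a,\qquad|J(F)|\le(a'-s)+(b'-s).$$
Summing over $s$ gives (i).

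For (ii), suppose that after the contraction $F$ consists of $c(F)$ directed paths, possibly trivial, with $q_-$ arcs in total. There are $(1+o(1))k^{c(F)+q_-}$ labelled copies of this structure in the digraph that respect the two parts. A directed $2s$-cycle contains at most $s^{c(F)}$ of them, and it contains $(1+o(1))k^{c(F)}$ of them if $k-s$ is bounded. By symmetry, the proportion of $2s$-cycles containing the given copy is always $O(k^{-q_-})$, and it is $(1+o(1))k^{-q_-}$ if $k-s$ is bounded. Now use $a'!\,b'!=(1+o(1))k!^2k^{-q_A-q_B}$, sum over $s$ by dominated convergence, and divide by $2$ to forget the direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Adding edges destroys no cycles, and proper subgraphs of $K_{k,k}$ have fewer cycles. So it is enough to consider graphs with exactly $k^2$ edges. Suppose that for infinitely many $k$ there is such a graph $G\neq K_{k,k}$ with $C(G)\ge C(K_{k,k})$. Then $E_+\ne\emptyset$. Put $x=|E_+|/k$, and pass to a subsequence on which $x$ tends to a limit $x_0$.

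At most $2^{|E_+|}=o(Y_0/k)$ cycles do not cross the cut, and these are ignored below. Summing Lemma \ref{lem:count}(i) over all $F\subseteq E_+$ gives $C(G)=O(2^{b-a}Y_0)$, so $a-b$ is bounded. The same lemma shows that the number of cycles with exactly $q$ edges from $E_+$ is at most
\begin{equation}\label{eq:tail}
K_2Y_0(K_2x)^q/q!.
\end{equation}

\emph{Case 1: $x_0=0$.} If $a\ne b$, then $C(G)\le Y(\emptyset)+O(xY_0)\le(I_1+o(1))Y_0$, which is too small. If $a=b$, then $|E_-|=xk$. By the Bonferroni inequalities and Lemma \ref{lem:count}(ii), at most $C(K_{k,k})-(2I_0-o(1))xY_0$ cycles of $G$ avoid $E_+$. At most $(2I_1+o(1))xY_0$ cycles have one edge from $E_+$, and $O(x^2Y_0)$ have more. Since $I_1<I_0$, this is again a contradiction.

\emph{Case 2: $x_0>0$.} For each fixed set of at most $q_0$ edges from $E_+$, exclude the edges of $E_-$ by inclusion--exclusion, truncated at an even order $q_0$. Apply Lemma \ref{lem:count}(ii) to the terms, and bound the remaining cycles by (\ref{eq:tail}). Letting $k\to\infty$ and then $q_0\to\infty$ gives
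$$\frac{C(G)}{Y_0}\le\sum_{F\text{ linear}}(-1)^{|F\cap E_-|}2^{c(F)}a^{-|F|}I_{J(F)}+o(1).$$
Here $k$ has been replaced by $a=k+O(1)$. The limits are justified because the terms with $|F|=q$ have total absolute value at most $I_0\,O(1)^q/q!$.

Put $\omega_f=-1/a$ for $f\in E_-$, $\omega_f=e^{-i\theta}/a$ for an edge $f$ inside $A$, and $\omega_f=e^{i\theta}/a$ for an edge $f$ inside $B$. The integral formula for $I_j$ gives
\begin{equation}\label{eq:Q}
\frac{C(G)}{Y_0}\le\frac1{2\pi}\int_{-\pi}^\pi e^{2\cos\theta}|Q(\theta)|\,d\theta+o(1),\qquad Q(\theta)=\sum_{F\text{ linear}}2^{c(F)}\prod_{f\in F}\omega_f.
\end{equation}
Assign each edge of $E_+\cup E_-$ to an endpoint of larger degree in $E_+\cup E_-$, breaking ties arbitrarily. Let $\omega(v)$ be the sum of $\omega_f$ over the edges assigned to $v$. Then, uniformly in $\theta$,
\begin{equation}\label{eq:product}
Q(\theta)=\prod_v(1+\omega(v))^2+o(1).
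\end{equation}
To see this, call two edges a \emph{bad pair} if they meet at a vertex to which they are not both assigned. Only $O(k^{2/3})$ edges have both ends of degree at least $k^{2/3}$, so there are $O(k^{5/3})$ bad pairs. As $\sum_f|\omega_f|=O(1)$, the terms on either side of (\ref{eq:product}) that contain a bad pair or a repeated edge contribute $o(1)$. On both sides, the other terms correspond to the sets $F$ whose components are single edges or two-edge paths with both edges assigned to the centre. Each such $F$ has coefficient $2^{c(F)}$ on both sides.

Suppose that $\alpha a$ edges of $E_+$ and $\beta a$ edges of $E_-$ are assigned to $v$. Since the cut is maximum, $\alpha\le1-\beta$. Hence
\begin{align*}
|1+\omega(v)|^2&=(1+\alpha-\beta)^2-2\alpha(1-\beta)(1-\cos\theta)\\
&\le(1+\alpha-\beta)^2\Big(1-\frac\alpha2(1-\cos\theta)\Big)\\
&\le\exp\Big(2(\alpha-\beta)-\frac\alpha2(1-\cos\theta)\Big).
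\end{align*}
Multiplying over $v$ and using $|E_+|-|E_-|=O(1)$ gives
$$|Q(\theta)|\le e^{-x_0(1-\cos\theta)/2}+o(1).$$
By (\ref{eq:Q}), $\limsup C(G)/Y_0<I_0$, which is the final contradiction.
\end{proof}

The parity assumption is necessary. Between two given vertices of $K_{k,k}$ there are $(I_0+o(1))(k-1)!^2$ paths if the vertices lie in opposite parts, and $(I_1+o(1))(k-1)!^2$ paths otherwise. Add a vertex with $k$ neighbours, split as evenly as possible between the two parts. The resulting graph has as many edges as $K_{k,k+1}$. It has $(I_0+I_1+o(1))k!^2/4$ cycles, whereas $K_{k,k+1}$ has only $(2I_1+o(1))k!^2/4$.

\section{Concluding remarks}

The constants obtained here are very large, so the results say nothing new for small average degree. In particular, they do not determine the growth rate of $C(m)$. The conjecture in \cite{DMNNP} that the construction of \cite{AT} is optimal, that is, $C(m)=O((2+2\sqrt2)^{m/5})$, is not settled by this paper.

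By (\ref{eq:main}), the difference $e\,C(n,m)^{1/n}-d$ is bounded, but its limiting value is not determined. The expected number of cycles in a random $d$-regular graph (see \cite{MM}) suggests that it tends to $1$ when $d\to\infty$ and $n/d\to\infty$. It also suggests the following more precise statement.

\begin{conjecture}
For every sufficiently large integer $d$, as $n\to\infty$ through even values,
$$C(n,dn/2)^{1/n}\to(d+1)\Big(\frac{d-1}{d+1}\Big)^{d/2}.$$
\end{conjecture}

For Hamilton cycles, the last example of Section \ref{sec:examples} has $e\,H(G)^{1/n}-d\ge\frac12\ln(\pi/2)-o(1)$. It would be interesting to know whether this constant is best possible when $d\to\infty$ and $n/d\to\infty$.

\begin{thebibliography}{99}

\bibitem{Ahrens} W. Ahrens, \"Uber das Gleichungssystem einer Kirchhoff'schen galvanischen Stromverzweigung, \emph{Math. Ann.} 49 (1897), 311--324.

\bibitem{Alon} N. Alon, The maximum number of Hamiltonian paths in tournaments, \emph{Combinatorica} 10 (1990), 319--324.

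\bibitem{AGT} A. Arman, D. S. Gunderson and S. Tsaturian, Triangle-free graphs with the maximum number of cycles, \emph{Discrete Math.} 339 (2016), 699--711.

\bibitem{AT} A. Arman and S. Tsaturian, The maximum number of cycles in a graph with fixed number of edges, \emph{Electron. J. Combin.} 26(4) (2019), P4.42.

\bibitem{Barthe} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{Bregman} L. M. Br\'egman, Certain properties of nonnegative matrices and their permanents, \emph{Dokl. Akad. Nauk SSSR} 211 (1973), 27--30.

\bibitem{BHK} D. Brydges, R. van der Hofstad and W. K\"onig, Joint density for the local times of continuous-time Markov chains, \emph{Ann. Probab.} 35 (2007), 1307--1332.

\bibitem{Chaiken} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

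\bibitem{CK} B. Cuckler and J. Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, \emph{Combinatorica} 29 (2009), 327--335.

\bibitem{DW} A. Divoux and S. Wang, The maximum number of Hamiltonian cycles in tournaments, arXiv:2610.23755.

\bibitem{DMNNP} Z. Dvo\v r\'ak, N. Morrison, J. A. Noel, S. Norin and L. Postle, Bounding the number of cycles in a graph in terms of its degree sequence, \emph{European J. Combin.} 91 (2021), 103206.

\bibitem{EFPS} P. Erd\H os, R. Faudree, J. Pach and J. Spencer, How to make a graph bipartite, \emph{J. Combin. Theory Ser. B} 45 (1988), 86--98.

\bibitem{GK} R. Glebov and M. Krivelevich, On the number of Hamilton cycles in sparse random graphs, \emph{SIAM J. Discrete Math.} 27 (2013), 27--42.

\bibitem{HNW} Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.

\bibitem{HKZ} D. Hsu, S. M. Kakade and T. Zhang, A tail inequality for quadratic forms of subgaussian random vectors, \emph{Electron. Commun. Probab.} 17 (2012), no. 52.

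\bibitem{Kiraly} Z. Kir\'aly, Maximum number of cycles and Hamiltonian cycles in sparse graphs, Egerv\'ary Research Group technical report, 2009.

\bibitem{MM} E. Marinari and R. Monasson, Circuits in random graphs: from local trees to global loops, \emph{J. Stat. Mech.} (2004), P09004.

\bibitem{McC} P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, arXiv:1205.5723.

\bibitem{MRS} N. Morrison, A. Roberts and A. Scott, Maximising the number of cycles in graphs with forbidden subgraphs, \emph{J. Combin. Theory Ser. B} 147 (2021), 201--237.

\bibitem{TP} R. H. Teunter and E. S. van der Poort, The maximum number of Hamiltonian cycles in graphs with a fixed number of vertices and edges, \emph{Oper. Res. Lett.} 26 (2000), 91--98.

\bibitem{Yuster} R. Yuster, Hamiltonian cycles above expectation in $r$-graphs and quasi-random $r$-graphs, arXiv:2201.00165.

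\end{thebibliography}

\end{document}
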